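\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\FQ}{\mathbb F_Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Cinf}{\mathbb C_\infty}
\newcommand{\pC}{\widetilde\pi}
\newcommand{\X}{\mathcal X}
\newcommand{\pf}{\mathrm{pf}}
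\newcommand{\ia}{\mathfrak a}
\newcommand{\ic}{\mathfrak c}
\newcommand{\cf}{\mathfrak f}
\newcommand{\pP}{\mathfrak P}
\newcommand{\Rop}{\mathsf R}
\newcommand{\Top}{\mathsf T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Nm}{Nm}

\title[Multivariate Pellarin $L$-values in all weights]{Multivariate Pellarin $L$-values in all weights: a trace formula and differential independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a trace formula for the multicharacter ideal-type $L$-values of a sign-normalized Hayes module, valid in every weight $n\geqslant1$ and for every finite conductor. It expresses each value as a series of Frobenius twists built from one class-field trace. The series telescopes in the range $n\equiv s\pmod{q^{\deg\infty}-1}$ treated by Hu, Yau, and Yu. Outside the critical range we determine all algebraic differential relations: the values and all their partial hyperderivatives are algebraically independent over the field of all functions that satisfy an algebraic Frobenius difference equation. No condition is imposed on the genus, on the degree of the infinite place, or on the class of the period lattice.
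\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relation to earlier work}

Pellarin \cite{Pel12} evaluated $\sum_a a(t)/a^n$ over $\Fq[\theta]$, for $n\equiv1\pmod{q-1}$, by means of the Carlitz period and the Anderson--Thakur function. Angl\`es and Pellarin \cite{AP14} treated several variables. On general curves, rationality theorems in weight one are due to Angl\`es, Ngo Dac, and Tavares Ribeiro \cite{ANDTR17} and to Ferraro \cite{Fer25}.

The closest work is that of Hu, Yau, and Yu \cite[Section 5.5]{HYY}. For a Hayes module with free period lattice, they identify the normalized value in $s$ variables with a Hilbert-class trace when $n\equiv s\pmod{q^{\deg\infty}-1}$. For $s=1$, they also treat suitable twists at $n\equiv1\pmod{q-1}$ \cite[Theorem E]{HYY1}.

The interpolation of sums of fixed degree by the twists of a single function goes back to Anderson and Thakur \cite{AT90}; see \cite{PP} for several variables over $\Fq[\theta]$. On general curves, Anderson \cite{And94,And07} interpolated such sums along graphs of Frobenius. We use his idea of a shtuka whose zero and pole are both generic. Our Lemma~\ref{lem:finite} is a finite-dimensional form of the coefficient formula in \cite[Section 4.4]{HYY}, and the fractional exponents in its proof are close to Pellarin's tame series \cite{PelTame}.

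The algebraic relations among zeta values were determined by Chang and Yu \cite{CY07} for $\Fq[\theta]$, and by Green and Ngo Dac \cite{GN} for elliptic curves. Pellarin conjectured an independence statement for the Frobenius twists of his series over $\Fq[\theta]$ \cite[Conjecture 24]{PelSch}. Maurischat \cite{Mau18} proved that the Anderson--Thakur function is hypertranscendental. Two of our steps have models elsewhere: the reduction of differential dependence to telescoping \cite{HS08}, and Kisilevsky's use of inseparability to turn a local linear relation into a global one \cite{Kis93}.

\subsection{The motivating question}

The congruence in \cite{HYY} selects one residue class of weights out of $q^{\deg\infty}-1$. We ask what replaces the trace formula at the other weights, and which relations the values satisfy there. Theorem~\ref{thm:A} gives a formula for every positive weight. Theorem~\ref{thm:B} shows that its telescoping case accounts for all relations, even when differentiation in the geometric variables is allowed.

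\subsection{A trace formula in all weights}

Let $\X/\Fq$ be a smooth, projective, geometrically connected curve of genus $g$ in characteristic $p$. Let $\infty$ be a closed point of degree $N$, and put $Q:=q^N$, $U:=\X\setminus\{\infty\}$, and $A:=\Gamma(U,\mathcal O_\X)$. We have the usual fields $K\subset K_\infty\subset\Cinf$ and the characteristic point $\Xi\in\X(\Cinf)$. The superscript $(d)$ raises coefficients to the power $q^d$, and $\pf$ denotes perfect closure. The letters $x_0,\ldots,x_s$ are independent variables on $\X$, and $F(x_i,\ldots,x_j)$ is the function field of the corresponding product of curves over a field $F$.

Let $\psi$ be any sign-normalized Hayes module, defined over the sign class field $H$, and let $\omega\ne0$ be a special function of $\psi$. For the monic ideal isogeny $\psi_\ia$, put $u_\ia:=\psi_\ia(\omega)/\omega$. This is a rational function, and $u_\ia(\Xi)$ is the constant coefficient of $\psi_\ia$. Fix $\theta\in K$ with a simple pole at $\infty$. Then $\pC:=\Res_\Xi(\omega\,d\theta)$ is a nonzero period, up to a factor in $K^\times$.

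Fix a nonzero ideal $\cf\subseteq A$ and put $E:=H(\psi[\cf])$, so that $E=H$ when $\cf=A$. Sums over $\ia$ run over the nonzero integral ideals prime to $\cf$, and $\sigma_\ia$ is the Artin symbol. For nonempty $S\subseteq\{1,\ldots,s\}$, $n\geqslant1$, and $h\in E$, set
\[
 \eta_\ia:=\frac{\prod_{i\in S}u_\ia(x_i)}{u_\ia(\Xi)^n},\qquad
 \LL^S(n;h):=\sum_\ia\sigma_\ia(h)\,\eta_\ia,\qquad
 Z^S(n;h):=\frac{\prod_{i\in S}\omega(x_i)}{\pC^{\,n}}\,\LL^S(n;h).
\]
These series converge in the Gauss completion $\mathbb K_s$ of $\Cinf(x_1,\ldots,x_s)$, because $\eta_\ia\to0$ \cite[Section 5.4]{HYY}. They are $K$-linear in $h$. The values of \cite{HYY} correspond to $\cf=A$ and $h=1$.

The field $E$ is the direct sum of the spaces $E_i:=E\cap\pC^{\,i}K_\infty$, with $i$ modulo $Q-1$. We call $h$ \emph{critical} for $(S,n)$ if $h\in E_{n-|S|}$. Thus $h=1$ is critical exactly when $n\equiv|S|\pmod{Q-1}$.

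Let $\mathcal Y\to\X_{\FQ}$ be the covering with function field $E$, placed over the variable $x_0$, and let $\Tr$ be its trace. Put
\[
 \Omega=\Omega_{S,n}:=\omega(x_0)^{-n}\prod_{i\in S}\omega(x_i).
\]

\begin{theoremletter}\label{thm:A}
Let $S$ be nonempty and $n\geqslant1$.
\begin{enumerate}
\item There is a rational function $\mathcal K^S_n$ on $\mathcal Y\times\X^S$, with coefficients in $E^\pf$, such that
\begin{equation}\label{eq:A}
 Z^S(n;h)=\sum_{d\geqslant0}\Bigl(\Omega_{S,n}\Tr\bigl(h\,\mathcal K^S_n\bigr)\Bigr)^{(d)}\Big|_{x_0=\Xi}
 \qquad(h\in E).
\end{equation}
The $d$-th term is the contribution of the ideals of degree $d$, and this property determines $\mathcal K_n^S$.
\item If $h$ is critical, the series \eqref{eq:A} telescopes and its sum lies in $K(x_1,\ldots,x_s)$.
\end{enumerate}
\end{theoremletter}

Definition~\ref{def:kernel} gives the generating series of the kernels for $\cf=A$, and the proof of Proposition~\ref{prop:degree} derives the other kernels from them. For $\cf=A$, $h=1$, and a free period lattice, the sum in (ii) is, up to normalization, the trace computed in \cite{HYY}.

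\subsection{All algebraic differential relations}

Let $\mathcal D$ be the union of the subfields of $\mathbb K_s$ that contain $\Cinf(x_1,\ldots,x_s)$, have finite transcendence degree over it, and are stable under twisting. This is the field of all $y\in\mathbb K_s$ that satisfy a nontrivial polynomial equation in $y,y^{(1)},y^{(2)},\ldots$ with rational coefficients. It contains the special functions, the Anderson generating functions, and all their hyperderivatives.

For $\alpha\in\ZZ_{\geqslant0}^S$, let $\partial^\alpha$ be the partial Hasse derivative with respect to the functions $1/\theta(x_i)$. Any other separating element gives an equivalent statement below. Choose a $K$-basis $\mathcal B_{S,n}$ of $\bigoplus_{i\not\equiv n-|S|}E_i$.

\begin{theoremletter}\label{thm:B}
The functions
\[
 \partial^\alpha\,\LL^S(n;h)\qquad
 \bigl(\varnothing\ne S\subseteq\{1,\ldots,s\},\ n\geqslant1,\ h\in\mathcal B_{S,n},\ \alpha\in\ZZ_{\geqslant0}^S\bigr)
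\]
are algebraically independent over $\mathcal D$.
\end{theoremletter}

Hence every algebraic differential relation over $\mathcal D$ among the values $\LL^S(n;h)$ follows from linearity in $h$ and Theorem~\ref{thm:A}(ii).

\begin{corollaryletter}\label{cor:C}
Put $\LL:=\LL^{\{1,\ldots,s\}}(n;1)$. Then $\LL\in\mathcal D$ if and only if $n\equiv s\pmod{Q-1}$. At every other positive weight, the functions $\partial^\alpha\LL^{(j)}$, for all $\alpha$ and all $j\geqslant0$, are algebraically independent over $\mathcal D$.
\end{corollaryletter}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects facts on isogenies and special functions. Section~\ref{sec:kernel} constructs the kernel. Section~\ref{sec:trace} proves Theorem~\ref{thm:A} and shows that no noncritical combination telescopes. Section~\ref{sec:indep} reduces Theorem~\ref{thm:B} to this fact by letting one variable tend to infinity. Section~\ref{sec:examples} works out the Carlitz case.

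\section{Preliminaries on isogenies and special functions}\label{sec:prelim}

For $b<a$, the symbol $\sum_{i=a}^b$ in a divisor means $-\sum_{i=b+1}^{a-1}$.

\subsection{Shtuka data and spaces of isogenies}

The following facts are in \cite{Hay92}, \cite[Chapter 7]{Goss96}, and \cite[Sections 2.3 and 3.1]{ANDTR17}; see also \cite[Section 2.1]{HYY1}.

\begin{notation}\label{not:shtuka}
There are an effective divisor $V$ of degree $g$ defined over $H^\pf$, a point $P$ above $\infty$, and a function $f\in H(\X)$ with
\[
 (f)=V^{(1)}-V+\Xi-P,\qquad \Xi,P^{(-1)}\notin\operatorname{supp}V,\qquad\omega^{(1)}=f\omega.
\]
For $d\in\ZZ$, put $F_d:=\omega^{(d)}/\omega$. This rational function has divisor
\begin{equation}\label{eq:Fd}
 (F_d)=V^{(d)}-V+\sum_{i=0}^{d-1}\bigl(\Xi^{(i)}-P^{(i)}\bigr).
\end{equation}
The map $\sum c_i\tau^i\mapsto\sum c_iF_i$ identifies $\Cinf\{\tau\}$ with $M:=\Gamma(U_{\Cinf},\mathcal O(V))$. Right multiplication by $\psi_a$ becomes multiplication by the function $a$, left multiplication by $\tau$ becomes $r\mapsto fr^{(1)}$, and $\psi_\ia$ becomes $u_\ia$.
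\end{notation}

The conjugates $\psi^\sigma$, for $\sigma\in\operatorname{Gal}(H/K)$, are distinct. The monic isogenies with source $\psi$ are the maps $\psi_\ia\colon\psi\to\psi^{\sigma_\ia}$, and
\begin{equation}\label{eq:cocycle}
 fu_\ia^{(1)}=\sigma_\ia(f)\,u_\ia,\qquad u_{\ia\ic}=u_\ic\,\sigma_\ic(u_\ia).
\end{equation}
For $\lambda\in\psi[\cf]$ and $\ia$ prime to $\cf$, one has $\sigma_\ia(\lambda)=\psi_\ia(\lambda)$.

Call a pair $(\sigma,d)\in\operatorname{Gal}(H/K)\times\ZZ$ \emph{admissible} if $\sigma$ acts on $\FQ$ as the $q^d$-th power. For such a pair, let $W_{\sigma,d}\subset M$ be the $\Fq$-space of morphisms $\psi\to\psi^\sigma$ of $\tau$-degree at most $d$, and put
\[
 D_{\sigma,d}:=V-V^\sigma+\sum_{i=0}^{d-1}P^{(i)}.
\]

\begin{lemma}\label{lem:isog}
Let $(\sigma,d)$ be admissible, with $d\geqslant0$.
\begin{enumerate}
\item One has $\Cinf\otimes W_{\sigma,d}=H^0(D_{\sigma,d})$. The Frobenius of this $\Fq$-structure is $u\mapsto(f/f^\sigma)u^{(1)}$, and it twists the divisor $(u)+D_{\sigma,d}$.
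\item For $u\in W_{\sigma,d}$, the coefficients of $\tau^0$ and $\tau^d$ are $u(\Xi)$ and $(u/F_d)(P^{(d-1)})$. The second lies in $\FQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} Write $D=D_{\sigma,d}$. Since $P^\sigma=P^{(d)}$, we have $(f/f^\sigma)=D^{(1)}-D$. The stated operator therefore twists $(u)+D$ and is a semilinear bijection of $H^0(D)$. By Lang's theorem, its fixed points form an $\Fq$-structure.

By Notation~\ref{not:shtuka}, a function $u\ne0$ is an isogeny exactly when it is fixed and $(u)+D$ is effective on $U$. Its $\tau$-degree is then the degree of that part of the divisor. The divisor $(u)+D$ is Frobenius invariant of degree $d$, so its remaining part is a multiple of $\infty$. This part is effective exactly when the $\tau$-degree is at most $d$.

\emph{(ii).} By \eqref{eq:Fd}, $F_i$ vanishes at $\Xi$ for $i>0$, and $F_i/F_d$ vanishes at $P^{(d-1)}$ for $i<d$. Let $c$ be the coefficient of $\tau^d$. For $a\in A$ of sign one, the equation $u\psi_a=\psi^\sigma_au$ gives $c=c^{q^{\deg a}}$. Every large multiple of $N$ occurs as $\deg a$, so $c\in\FQ$.
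\end{proof}

\subsection{Special functions and types}

We use two further standard facts.
\begin{enumerate}[label=(\alph*)]
\item The function $\omega$ extends meromorphically to $U_{\Cinf}^{\mathrm{an}}$. On the punctured residue discs at infinity, its divisor is that of $V-\sum_{i\geqslant0}\Xi^{(i)}$. Its coefficients, like the torsion points of $\psi$, lie in $\exp_\psi(K_\infty\pC)\subseteq K_\infty\pC$ \cite{GM21,GM24,Fer25}.
\item The field $L:=K_\infty(\pC)$ contains $E$ and is totally ramified of degree $Q-1$ over $K_\infty$. Its automorphisms are $\iota_\epsilon\colon\pC\mapsto\epsilon\pC$, for $\epsilon\in\FQ^\times$ \cite{Hay92}, \cite[Chapter 7]{Goss96}.
\end{enumerate}

Normalize the valuation by $v(K_\infty^\times)=\ZZ$, and write $v$ also for Gauss valuations. A function with coefficients in $L^\pf$ has \emph{type} $i$ if each $\iota_\epsilon$ multiplies it by $\epsilon^i$. If it is nonzero, its valuation then lies in $iv(\pC)+\ZZ[1/p]$. These $Q-1$ cosets are distinct.

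The function $\omega$ has type $1$, and $\iota_\epsilon(\psi)=\epsilon\psi\epsilon^{-1}$. Hence $u_\ia$ and $u_\ia(\Xi)$ have type $q^{\deg\ia}-1$. Since $E/K$ is abelian, $\sigma_\ia$ multiplies types by $q^{\deg\ia}$. It follows that
\begin{equation}\label{eq:types}
 h\text{ has type }n-|S|+i
 \quad\Longrightarrow\quad
 \sigma_\ia(h)\,\eta_\ia\text{ has type }n-|S|+iq^{\deg\ia}.
\end{equation}

\subsection{Valuation estimates}

Let $P_0\in\X(\FQ)$ be the reduction of $\Xi$. The function $z:=1/\theta(x)$ is a coordinate on its residue disc, over any valued field containing $\FQ$. For $\rho>0$, put $v_\rho(\sum a_jz^j):=\min_j(v(a_j)+j\rho)$, and extend $v_\rho$ to meromorphic functions. Weierstrass preparation gives Jensen's formula for a nonzero rational function $r$:
\begin{equation}\label{eq:jensen}
 v_\rho(r)=v(r)+\sum_{y}\ord_y(r)\min\{\rho,v(z(y))\},
\end{equation}
where $y$ runs over the disc, including its centre.

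\begin{lemma}\label{lem:asymp}
\leavevmode
\begin{enumerate}
\item One has $v_\rho(\omega)=\rho\log_Q\rho+O(\rho)$ for $\rho\geqslant1$.
\item There are a factorization $\omega=r_0\omega_0$ with $r_0\in L(\X)$ and constants $\delta_0,\rho_1>0$ with the following property. For $d\geqslant0$, the function $\omega_0^{(d)}-1$ has valuation at least $\delta_0q^d$, both for the Gauss valuation and at every point with $0<v(z)\leqslant\rho_1q^d$.
\item Let $G=\Omega b$ with $0\ne b\in L^\pf(x_0,\ldots,x_s)$. For large $d$, the function $G^{(d)}$ is regular along $x_0=\Xi$, and
\[
 v\bigl(G^{(d)}|_{x_0=\Xi}\bigr)=q^dv(G)+O(1).
\]
If $v(G)\geqslant0$ and $\overline G\in\FQ(x_0,\ldots,x_s)$ is its reduction, then $(G-\overline G)^{(d)}|_{x_0=\Xi}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} Apart from finitely many points, the divisor of $\omega$ in the punctured disc consists of simple poles at $z=\theta^{-Q^i}$, $i\geqslant0$. Thus $v_\rho(\omega)=\sum_i\max\{\rho-Q^i,0\}+O(\rho)$.

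\emph{(ii).} Let $r_0$ be the leading term of $\omega$ as a series in a uniformizer of $L$. Then $v(\omega_0-1)>0$. Since $\omega_0$ is meromorphic, a positive lower bound persists on thin annuli along the boundaries of the residue discs at infinity. Twisting by $d$ multiplies all these valuations by $q^d$.

\emph{(iii).} By (ii), we may replace $\omega$ by $r_0$. It remains to prove the displayed estimate for an arbitrary nonzero rational function over $L^\pf$. Such a function is a quotient of finite sums $\sum c_jr_j$, where $0\ne r_j\in\FQ(x_0,\ldots,x_s)$ and the $c_j\in L^\pf$ have distinct valuations. For large $d$, the term with the least $v(c_j)$ dominates $\sum c_j^{q^d}r_j^{(d)}|_{x_0=\Xi}$.
\end{proof}

\section{A Cauchy kernel for pairs of Hayes modules}\label{sec:kernel}

\subsection{A finite generating identity}

\begin{notation}\label{not:finite}
Let $W$ be an $\Fq$-space of finite dimension $m\geqslant1$, and let $\ell\colon W\to\Cinf$ be injective and $\Fq$-linear. After any extension of scalars, extend $\ell$ linearly and let $\Top$ be the $q$-Frobenius fixing $W$. Put
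\[
 \zeta_0:=-\sum_{0\ne u\in W}\ell(u)^{-1}\otimes u,\qquad
 \zeta_a:=\Top^a\zeta_0\quad(a\in\ZZ),\qquad
 e(w):=w\prod_{0\ne u\in W}\Bigl(1-\frac w{\ell(u)}\Bigr).
\]
For $\mathbf a\in\ZZ^s$, write $\|\mathbf a\|:=\sum_iq^{a_i}$. Induction on $s$ shows that each value of $\|\mathbf a\|$ is taken only finitely often.
\end{notation}

\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}
\item One has $\ell(\zeta_0)=1$, and $\ell(\zeta_a)=0$ for $-m<a<0$.
\item The polynomial $e$ is the compositional inverse of $\sum_{a\geqslant0}\ell(\zeta_a)X^{q^a}$.
\item For $s\geqslant1$, there is an identity of power series in $w$:
\[
 \sum_{0\ne u\in W}\frac{u^{\otimes s}}{w-\ell(u)}
 =\sum_{\substack{\mathbf a\in\ZZ^s\\ \|\mathbf a\|\in\ZZ}}e(w)^{\|\mathbf a\|-1}\,\zeta_{a_1}\otimes\cdots\otimes\zeta_{a_s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} The first value is $1-q^m=1$. For $0<i<m$, we have $\ell(\zeta_{-i})^{q^i}=-\sum_u\ell(u)^{q^i-1}$. The summand is a polynomial function on $W$ of degree $i(q-1)<m(q-1)$, so the sum vanishes.

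\emph{(ii).} Let $I(w)$ be the $q$-polynomial of degree less than $q^m$ with $I(\ell(u))=u$ for all $u\in W$. Lagrange interpolation gives $I'(0)=\zeta_0$. The polynomial $I-\Top I$ vanishes on $\ell(W)$ and has degree at most $q^m$. Hence
\begin{equation}\label{eq:I}
 I(w)-\Top(I(w))=e(w)\zeta_0,\qquad I(w)=\sum_{a\geqslant0}e(w)^{q^a}\zeta_a.
\end{equation}
Now apply $\ell$ and use $\ell(I(w))=w$.

\emph{(iii).} Work in the algebraically closed field of Hahn series in $X^{-1}$ over $\Cinf$. The series $J:=-\sum_{a<0}X^{q^a}\zeta_a$ satisfies $J-\Top J=X\zeta_0$. By \eqref{eq:I}, the $q^m$ solutions of this equation are the $I(y)$ with $e(y)=X$. So $J=I(y_0)$, where $y_0=\ell(J)$ and $e(y_0)=X$. By (i), all exponents of $X$ in $y_0$ lie in $(0,q^{-m}]$.

Write a polynomial $B$ as $\sum_jB_je^j$ with $\deg B_j<q^m$. Lagrange interpolation at the roots of $e-X$ gives
\[
 \sum_{e(y)=X}\frac{B(y)}y=X^{-1}\sum_jB_j(0)X^j.
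\]
For $0<i<q^m$, the exponents of $y_0^i$ lie in $(0,1)$. Therefore $\sum_jB_j(0)X^j$ is the part of $B(y_0)$ with integer exponents.

Finally, take $X=e(w)$ and $y=w-\ell(u)$, so that $u=I(w)-I(y)$. Expand $u^{\otimes s}$, apply the preceding paragraph to the tensor powers of $-I(y)$, and use \eqref{eq:I} for the other factors.
\end{proof}

\subsection{Construction of the kernel}

\begin{notation}
Let $\mathbb B$ be the fraction field of $H^\pf\otimes_{\FQ}H^\pf$. It is the perfect closure of the function field of a curve over the second factor. Objects taken over the first factor carry a prime, and we identify $\Xi'$ with $x_0$. The superscript $(d)$ twists only the second factor. The superscript $[d]$ denotes the twist by the $q^d$-th power map of all of $\mathbb B$.

An admissible pair gives the homomorphism $a\otimes b\mapsto\sigma(a)b^{q^d}$. Extend it to a place $\ev_{\sigma,d}$ of $\overline{\mathbb B}$, and to rational functions through the Gauss valuation. Distinct pairs give distinct points of the curve. Hence a nonzero function over $\mathbb B$ has a finite nonzero specialization at all but finitely many pairs. For $a\in\ZZ$, put
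\[
 D_a:=V-V'+\sum_{i=a-g+1}^{-1}\Xi^{(i)}+\sum_{i=0}^ax_0^{[i]}.
\]
\end{notation}

\begin{lemma}\label{lem:beta}
There is a unique $\beta_0\in H^0(\X_{\mathbb B},D_0)$ with $\Res_{x_0}(\beta_0\,d\theta)=1$. For large $d$, the function $\ev_{\sigma,d}(\beta_0)$ is the element $\zeta_0$ attached to $W=F_d^{-1}W_{\sigma,d}$ and $\ell(r)=\Res_\Xi(r\,d\theta)$.
\end{lemma}

\begin{proof}
Let $d$ be large. Then $F_d$ has a simple zero at $\Xi$, so Lemma~\ref{lem:isog} shows that $\ell$ is injective and that $\dim W=d+1-g$. By \eqref{eq:Fd}, the specialization of $D_0$ is
\[
 D_{\sigma,d}+(F_d)-\sum_{i=1}^{d-g}\Xi^{(i)}.
\]
By Lemma~\ref{lem:isog}(i), its sections are the $r\in\Cinf\otimes W$ with $\ell(\Top^{-i}r)=0$ for $1\leqslant i\leqslant d-g$. Moore's determinant shows that such a section is zero if also $\ell(r)=0$. By Lemma~\ref{lem:finite}(i), $\zeta_0$ is thus the only section with $\ell(r)=1$.

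In particular, $h^0(D_0-x_0)=0$ by semicontinuity. Since $\deg D_0=g$, Riemann--Roch gives the existence and uniqueness of $\beta_0$. Its defining conditions specialize at almost all pairs, which proves the second assertion.
\end{proof}

\begin{definition}\label{def:kernel}
Define $\beta_a$ for all $a\in\ZZ$ by $\beta_{a+1}=(f/f')\beta_a^{[1]}$; then $\beta_a\in H^0(D_a)$. Let $\mathbf e(w)$ be the compositional inverse of $\sum_{a\geqslant0}\Res_{x_0}(\beta_a\,d\theta)X^{q^a}$. Define $\mathcal C^s_n\in\mathbb B(x_1,\ldots,x_s)$ by
\[
 -\sum_{n\geqslant1}\mathcal C_n^sw^{n-1}
 =\sum_{\substack{\mathbf a\in\ZZ^s\\ \|\mathbf a\|\in\ZZ}}\mathbf e(w)^{\|\mathbf a\|-1}\prod_{i=1}^s\beta_{a_i}(x_i).
\]
For $\cf=A$ and $S=\{1,\ldots,s\}$, put
\[
 \mathcal K_n^S:=-\sum_{j=1}^{Q-1}\mathcal C_n^{s+j}\bigl(x_1,\ldots,x_s,P^{(-1)},\ldots,P^{(-1)}\bigr).
\]
\end{definition}

\subsection{Specialization in every degree}

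Put $t:=\theta(x_0)-\theta$ and $\lambda_d:=(F_d(x_0)/t)^{(-d)}$.

\begin{proposition}\label{prop:spec}
For every admissible pair $(\sigma,d)$, with $d\in\ZZ$,
\begin{equation}\label{eq:spec}
 \ev_{\sigma,d}\bigl(\lambda_d^{-n}\mathcal C^s_n\bigr)
 =\sum_{0\ne u\in W_{\sigma,d}}u(\Xi)^{-n}\prod_{i=1}^s\frac u{F_d}(x_i).
\end{equation}
This remains true if some variables are set equal to $P^{(-1)}$ on the left and to $P^{(d-1)}$ on the right.
\end{proposition}

\begin{proof}
\emph{Large degrees.} Only the residues of the $\beta_a$ with $1\leqslant q^a\leqslant n$ enter $\mathcal C_n^s$. Choose $d_0$ so that, for $d\geqslant d_0$, these residues commute with specialization and Lemma~\ref{lem:beta} applies. This $d_0$ does not depend on $s$. The recursion gives $\ev_{\sigma,d}(\beta_a)=\zeta_a$ for all $a$. Moreover, $\ell(u/F_d)=u(\Xi)/\ev_{\sigma,d}(\lambda_d)$. So \eqref{eq:spec} follows from Lemma~\ref{lem:finite}.

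The poles of $\beta_a$ specialize into $V^{(d)}$ and the twists of $\Xi$. Hence specialization commutes with evaluation at any $\overline{\mathbb F}_q$-point outside $V$, and in particular at $P^{(-1)}$.

\emph{Arbitrary degrees.} Choose a principal prime $(\gamma)$ of large degree $e$, disjoint from all the $V^\sigma$; then $N\mid e$. Write $\Nm(r)$ for the product of the values of $r$ at the $e$ zeros of $\gamma$. Let $u\in W_{\sigma,d+e}$ and $r:=u/F_{d+e}$. Then $f^{(d+e)}r^{(1)}=f^\sigma r$. So $r$ vanishes at all zeros of $\gamma$ or at none, and
\[
 1-\Nm\bigl(f^{(d+e)}/f^\sigma\bigr)\Nm(r)^{q-1}
\]
is the indicator function of $\gamma W_{\sigma,d}$ in $W_{\sigma,d+e}$. Put
\[
 \mathcal C^*:=\mathcal C_n^s-\Nm(f/f')\,\mathcal C_n^{s+(q-1)e},
\]
with the extra variables placed at the zeros of $\gamma$, each taken $q-1$ times. For $d+e\geqslant d_0$, the first part shows that $\ev_{\sigma,d+e}(\lambda_{d+e}^{-n}\mathcal C^*)$ is the sum in \eqref{eq:spec} for $d+e$, restricted to $\gamma W_{\sigma,d}$. Since $\lambda_{d+e}^{(e)}=\lambda_dF_e(x_0)$, the function
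\[
 \Bigl(\frac{\gamma}{F_e}(x_0)\Bigr)^n\,\prod_{i=1}^s\frac{F_e}{\gamma}(x_i)\cdot(\mathcal C^*)^{(e)}
\]
satisfies \eqref{eq:spec} in place of $\mathcal C_n^s$ for all $d\geqslant d_0-e$. It agrees with $\mathcal C_n^s$ at infinitely many pairs, so it equals $\mathcal C_n^s$. As $e$ is arbitrarily large, \eqref{eq:spec} holds for all $d$. The function $F_e/\gamma$ is a unit at $P^{(-1)}$, so the same argument applies with variables placed there.
\end{proof}

\section{The trace formula and its telescoping range}\label{sec:trace}

For fixed $(S,n)$, define an operator on rational functions by $\Rop r:=\Omega^{-1}(\Omega r)^{(1)}$. Thus
\[
 \Rop^dr=r^{(d)}F_d(x_0)^{-n}\prod_{i\in S}F_d(x_i).
\]
If $t^nr$ is regular along $x_0=\Xi$, write $\langle r\rangle$ for its value there. Since $(t\omega)(\Xi)=\pC$,
\begin{equation}\label{eq:bracket}
 (\Omega r)^{(d)}\big|_{x_0=\Xi}=\pC^{-n}\prod_{i\in S}\omega(x_i)\cdot\langle\Rop^dr\rangle.
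\end{equation}

\subsection{Sums over ideals of fixed degree}

\begin{proposition}\label{prop:degree}
Let $h\in E$.
\begin{enumerate}
\item There is a unique rational function $\kappa_h$ of $x_0$ and the $x_i$, $i\in S$, with coefficients in $E^\pf$, such that
\[
 \langle\Rop^d\kappa_h\rangle=\sum_{\deg\ia=d}\sigma_\ia(h)\,\eta_\ia\qquad(d\in\ZZ).
\]
For some $B$, its polar divisor in each variable $x_i$, $i\in S$, is bounded by
\begin{equation}\label{eq:poles}
 V+\sum_{j=1}^B\Xi^{(-j)}+\sum_{j=0}^Bx_0^{[j]}.
\end{equation}
\item If $h$ is critical, there is such a rational function $b_h$ for which $\langle\Rop^db_h\rangle$ is the sum of $\sigma_\ia(h)\eta_\ia$ over $\deg\ia\in\{d,d-N,d-2N,\ldots\}$. In particular, $\kappa_h=b_h-\Rop^{-N}b_h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness holds because a rational function is determined by its values along infinitely many of the divisors $x_0=\Xi^{(-d)}$. We may assume $S=\{1,\ldots,s\}$.

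\emph{The case $\cf=A$.} On $\FQ$, the function $-\sum_{j=1}^{Q-1}c^j$ is the indicator of $c=1$. By Lemma~\ref{lem:isog}(ii) and Proposition~\ref{prop:spec}, replacing $\mathcal C_n^s$ by $\mathcal K_n^S$ restricts the sum in \eqref{eq:spec} to the $u_\ia$ with $\deg\ia=d$ and $\sigma_\ia=\sigma$. For fixed $d$, the admissible pairs are the points of $\mathcal Y$ over $\Xi^{(-d)}$, and the covering is \'etale there. So $\kappa_h:=\Tr(h\mathcal K_n^S)$ has the required values. The bound \eqref{eq:poles} follows from $\beta_a\in H^0(D_a)$.

A priori, $\kappa_h$ may involve $\theta(x_0)^{1/p^a}$. Suppose that the least possible $a$ is positive. For large $d$, both the coefficients of $\kappa_h^{(d)}$ and its value at $\Xi$ are defined over $H$. Differentiation of this value with respect to $\theta^{1/p^a}$ shows that $\partial\kappa_h/\partial\theta(x_0)^{1/p^a}$ vanishes along $x_0=\Xi^{(-d)}$ for all large $d$. This derivative is therefore zero, contrary to the choice of $a$.

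As $\sigma$ varies, the nonzero elements of the $W_{\sigma,d}$ are the $\epsilon u_\ia$, with $\epsilon\in\FQ^\times$ and $\ia$ as in (ii). Here $\sigma=\sigma_\ia\iota_{\epsilon_1}$, where $\sigma_\ia(\epsilon_1)=\epsilon$. If $h$ is critical, then $\sig(h)=\epsilon^{n-s}\sigma_\ia(h)$, so each ideal contributes $\sigma_\ia(h)\eta_\ia$ exactly $Q-1=-1$ times. Hence $b_h:=-\Tr(h\mathcal C_n^s)$ proves (ii). It is rational in $x_0$ by the same argument.

\emph{General $\cf$.} Let $\lambda$ generate $\psi[\cf]$. Choose a polynomial $\sum_{j\geqslant1}h_jX^j\in H[X]$ that takes the value $h$ at $\lambda$ and vanishes on the nongenerators of $\psi[\cf]$. Then $\sum_j\sigma_\ia(h_j)\psi_\ia(\lambda)^j$ equals $\sigma_\ia(h)$ if $\ia$ is prime to $\cf$, and is zero for all other ideals.

The linear form $\mu(\sum c_iF_i):=\sum c_i\lambda^{q^i}$ on $M$ factors through $M/\cf M$. It therefore extends to sections of $\mathcal O(V)$ regular along $\cf$. It is defined over $E^\pf$ and satisfies
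\[
 \mu(u_\ia)=\psi_\ia(\lambda),\qquad\mu(F_dr^{(d)})=\mu(r)^{(d)}.
\]
Take the function already constructed for $h_j$ in $s+j$ variables, apply $\mu$ in the last $j$ variables, and sum over $j$. By \eqref{eq:poles}, this commutes with restriction to $x_0=\Xi$, and it gives $\kappa_h$. If $h$ is critical, averaging over the $\iota_\epsilon$ lets us choose $h_j$ of type $n-s-j$. The same construction then gives $b_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{(i).} By uniqueness, $h\mapsto\kappa_h$ is additive, and $\kappa_{ch}=c(x_0)\kappa_h$ for $c\in K\FQ$. The trace form is nondegenerate, so there is a unique $\mathcal K_n^S$ with $\kappa_h=\Tr(h\mathcal K_n^S)$ for all $h$. Now use \eqref{eq:bracket}.

\emph{(ii).} Put $G:=\Omega b_h$. The partial sums of \eqref{eq:A} over one residue class of $d$ modulo $N$ are the $G^{(d)}|_{x_0=\Xi}$. They converge, so $v(G)\geqslant0$ by Lemma~\ref{lem:asymp}(iii). That lemma also gives
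\[
 Z^S(n;h)=\sum_{d=0}^{N-1}\overline G^{(d)}\big|_{x_0=\Xi}\in K(x_1,\ldots,x_s).\qedhere
\]
\end{proof}

\subsection{Noncritical values do not telescope}

\begin{proposition}\label{prop:notel}
For $h\in\mathcal B_{S,n}$, put $\kappa_h^*:=\sum_{d=0}^{N-1}\Rop^d\kappa_h$. Suppose that
\[
 \sum_hc_h\kappa_h^*=\Rop^Nb-b,\qquad c_h\in\FQ(x_0,\ldots,x_s),\quad b\in E^\pf(x_0,\ldots,x_s).
\]
Then every $c_h$ is zero.
\end{proposition}

\begin{proof}
The vectors $(c_h)$ for which some $b$ exists form a vector space. It is stable under twisting, since $\Rop\kappa^*_h-\kappa_h^*=(\Rop^N-1)\kappa_h$. By Galois descent, we may assume that the $c_h$ are defined over $\Fq$. It suffices to show that
\[
 \mathbf h:=\sum_hc_h|_{x_0=\Xi}\cdot h\in E(x_1,\ldots,x_s)
\]
is zero.

For very negative $j$, the function $\Rop^{Nj}b$ is regular along $x_0=\Xi$ by \eqref{eq:Fd}, so $\langle\Rop^{Nj}b\rangle=0$. Proposition~\ref{prop:degree} holds in negative degrees too, with empty sums. Telescoping therefore gives
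\[
 \sum_{\deg\ia<Nj}\sigma_\ia(\mathbf h)\,\eta_\ia=\langle\Rop^{Nj}b\rangle\qquad(j\in\ZZ).
\]
Let $\ic$ be an integral ideal prime to $\cf$. Apply $\sigma_\ic$ and multiply by $\eta_\ic$. By \eqref{eq:cocycle},
\[
 \sum_{\deg\ia<Nj}\sigma_{\ia\ic}(\mathbf h)\,\eta_{\ia\ic}=\langle\Rop^{Nj}b_\ic\rangle,\qquad
 b_\ic:=\sigma_\ic(b)\,u_\ic(x_0)^{-n}\prod_{i\in S}u_\ic(x_i).
\]
By \eqref{eq:types}, the left side has no component of type $n-|S|$. Since $\Rop^N$ preserves types, we may delete that component from $b_\ic$. Then $\Omega b_\ic$ has no component of type zero, so $v(\Omega b_\ic)\ne0$. The left side converges as $j\to\infty$. By \eqref{eq:bracket} and Lemma~\ref{lem:asymp}(iii), its limit must be zero.

Thus $\sum_\ia\sigma_{\ia\ic}(\mathbf h)\eta_{\ia\ic}=0$ for every $\ic$. Multiply by the M\"obius function of $\ic$ and sum over $\ic$, which is legitimate because $\eta_\ia\to0$. Only the unit ideal survives, and we obtain $\mathbf h=0$.
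\end{proof}

\section{Differential independence}\label{sec:indep}

A relation among the values will give a relation among the series \eqref{eq:A} extended to all $d\in\ZZ$. The terms with $d<0$ have coefficients of unbounded inseparable degree. This allows us to linearize the relation and to reach Proposition~\ref{prop:notel}.

\begin{notation}
Put $x:=x_s$, $z:=1/\theta(x)$, and $k:=\FQ(x_0,\ldots,x_{s-1})$. Fix finitely many triples $\nu=(S,n,h)$ with $s\in S$ and $h\in\mathcal B_{S,n}$, and write $Z_\nu,\Omega_\nu,\kappa_\nu$ for the associated functions. The operator $\Rop$ always refers to the pair $(S,n)$ in use. Choose $e$ so that all $\kappa_\nu$ have coefficients in $E^{1/p^e}$, and put
\[
 \mathcal R_0:=E^{1/p^e}(x_0,\ldots,x_{s-1}),\qquad
 \mathcal R:=E^\pf(x_0,\ldots,x_{s-1}).
\]
Write $L^{1/p^e}=\FQ((Y))$. Let $\mathbb E_0:=k((Y))$, and let $\mathbb E$ be the completion of $k[Y^{\pm1/p^\infty}]$, with $v$ trivial on $k$. Then $\mathcal R_0\subset\mathbb E_0$ and $\mathcal R\subset\mathbb E$.
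\end{notation}

The $p$-basis $\theta^{1/p^e},\theta(x_0),\ldots,\theta(x_{s-1})$ of $\mathcal R_0$ remains $p$-independent in $\mathbb E_0$. So $\mathbb E_0/\mathcal R_0$ is separable, and
\begin{equation}\label{eq:sep}
 \mathcal R\cap\mathbb E_0=\mathcal R_0.
\end{equation}

\subsection{The series in negative degrees}

For $d<0$, the function $\Rop^d\kappa_\nu$ vanishes at $x=P_0$ to order at least $|d|/N-O(1)$, by \eqref{eq:Fd} and \eqref{eq:poles}. We may therefore define
\[
 \Phi_\nu:=\sum_{d<0}\Rop^d\kappa_\nu\in\mathcal R((z)).
\]

\begin{proposition}\label{prop:back}
\leavevmode
\begin{enumerate}
\item The series $\Phi_\nu$ converges for $v$ on a punctured neighbourhood of $z=0$.
\item Let $\nu$ run over triples with the same $(S,n)$, and let $c_\nu\in k((z))$. If $\Psi:=\sum c_\nu\Phi_\nu$ lies in $\mathcal R_0((z))$, then every $c_\nu$ is zero.
\end{enumerate}
\end{proposition}

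\begin{proof}
\emph{(i).} The field $\mathcal R_0$ is the function field of a smooth projective curve over $k$. For each place $\pP$ of this curve, extend the normalized valuation $v_\pP$ to $\mathcal R$, and then to the Gauss valuation of $\mathcal R(\X)$. Call $\pP$ infinite if $\Xi$ reduces to a point above $\infty$. There are finitely many infinite places, and $v$ defines one of them.

Twisting by $N$ is a $k$-endomorphism of the curve of degree $Q$. Hence, for fixed $r\in\mathcal R(\X)^\times$,
\[
 \sum_\pP\bigl|v_\pP(r^{(d)})\bigr|\deg\pP=O(q^d)\qquad(d<0).
\]
Choose $0\ne r_1\in H\otimes A$ vanishing on $V|_U$. Since $\Rop^d\kappa_\nu=\kappa_\nu^{(d)}\prod_{i=d}^{-1}(\Omega/\Omega^{(1)})^{(i)}$, there are real numbers $m_\pP\geqslant0$ with
\[
 \sum_\pP m_\pP\deg\pP<\infty,\qquad
 v_\pP(r_1\Rop^d\kappa_\nu)\geqslant-m_\pP\quad(d<0).
\]

If $\pP$ is finite, $r_1\Rop^d\kappa_\nu$ has no pole in the punctured $\pP$-adic residue disc of $P_0$. If $\pP$ is infinite, its poles there are simple and lie among the points $z=\theta^{-q^i}$ with $i<0$. In the latter case, increase $m_\pP$ by $\sum_{i<0}q^i|v_\pP(\theta)|$. Then \eqref{eq:jensen} gives, at every place,
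\begin{equation}\label{eq:backbound}
 v_{\pP,\rho}(r_1\Rop^d\kappa_\nu)\geqslant-m_\pP+\bigl(|d|/N-O(1)\bigr)\rho\qquad(\rho>0).
\end{equation}
So the series $r_1\Phi_\nu$ defines a meromorphic function on the whole open disc. This proves (i).

\emph{(ii).} We bound the poles of the coefficients of $r_1\Psi$ on the curve. At a finite place, \eqref{eq:backbound} with $\rho\to0$ shows that they have valuation at least $-m_\pP$.

Let $\pP$ be infinite. The nonzero poles of $r_1\Psi$ in the disc are simple and have distinct absolute values. The one nearest to zero is the limit of the ratios of consecutive coefficients, so it lies in the completion of $\mathcal R_0$. Remove it by a linear factor and repeat: all poles lie in this discretely valued field. But that field contains $\theta^{-q^i}$ for only finitely many $i<0$. Hence one nonzero polynomial $\Pi\in E[z]$ removes all these poles, at all infinite places. Now \eqref{eq:backbound} bounds the coefficients of $\Pi r_1\Psi$ at those places.

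The coefficients have integer valuations, and $m_\pP<1$ for almost all $\pP$. Thus all coefficients of $\Pi r_1\Psi$ lie in one Riemann--Roch space, of finite dimension over $k$. As $\mathcal R$ and $k((z))$ are linearly disjoint over $k$, this means that
\[
 \Psi\in\mathcal R(\X)\otimes_{k(\X)}k((z))\subset\mathcal R((z)).
\]
Apply a $k(\X)$-linear form $k((z))\to k(\X)$ to the identity $\Rop^N\Psi-\Psi=\sum c_\nu\kappa_\nu^*$. By Proposition~\ref{prop:notel}, every such form kills every $c_\nu$.
\end{proof}

\subsection{Passage to two-sided series}

Let $\mathbb K:=\mathbb K_{s-1}$, with $\mathbb K_0:=\Cinf$. Embed $k$ in $\mathbb K$ by $x_0\mapsto\Xi$.

\begin{proposition}\label{prop:lift}
\leavevmode
\begin{enumerate}
\item The series $\Theta_{\nu,\alpha}:=\sum_{d\in\ZZ}\partial^\alpha(\Omega_\nu\kappa_\nu)^{(d)}$ defines a meromorphic function over $\mathbb E$ on the punctured disc $0<v(z)<\infty$.
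\item If the $\partial^\alpha Z_\nu$ are algebraically dependent over $\mathbb K(\X)$, then the $\Theta_{\nu,\alpha}$ are algebraically dependent over $k(\X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{An estimate.} Put $G:=\Omega_\nu\kappa_\nu$ and $T_d:=\langle\Rop^d\kappa_\nu\rangle$. Since $T_d\to0$, Lemma~\ref{lem:asymp}(iii) gives $\delta:=v(G)>0$ and $v(T_d)\geqslant\delta q^d-O(1)$. As a function of $x$, $T_d$ lies in $H^0(V+\sum_{i=0}^{d-1}P^{(i)})$. Hence $Z_\nu$ is meromorphic on the connected space $U_{\mathbb K}^{\mathrm{an}}$, and any relation in (ii) holds on the punctured disc. By \eqref{eq:jensen} and Lemma~\ref{lem:asymp}(i),
\[
 v_\rho\bigl(\partial^\alpha G^{(d)}|_{x_0=\Xi}\bigr)\geqslant\delta q^d+\rho\,(\log_Q\rho-d/N)-O(\rho)
 \qquad(d\geqslant0,\ \rho\geqslant1).
\]
Here we used that $\partial^\alpha$ lowers $v_\rho$ by at most $\alpha_s\rho$. Fix an irrational $\rho_0>0$, and take $\rho=\rho_0Q^j$ and $d=Nj+u$. For large $j$, uniformly in $u\geqslant-Nj$,
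\begin{equation}\label{eq:tail}
 Q^{-j}v_{\rho_0Q^j}\bigl(\partial^\alpha G^{(Nj+u)}|_{x_0=\Xi}\bigr)\geqslant\delta q^u-u\rho_0/N-O(1).
\end{equation}
The right side tends to infinity with $|u|$.

\emph{Scaled limits.} Give $\mathbb K[Y^{\pm1/p^\infty},z^{\pm1}]$ the monomial valuation $w$ with $w(Y)=v(Y)$ and $w(z)=\rho_0$ that is \emph{trivial} on $\mathbb K$. Here $Y$ is an indeterminate. Distinct monomials have distinct valuations, so the completion $\widehat{\mathbb K}$ is a field. For a finite sum $r=\sum a_{il}Y^iz^l$, let $r[j]:=\sum a_{il}Y^{iQ^j}z^l$, with $Y$ now the element of $\Cinf$. Then $Q^{-j}v_{\rho_0Q^j}(r[j])\to w(r)$.

Say that a sequence $(y_j)$ of meromorphic functions over $\mathbb K$ has \emph{scaled limit} $y\in\widehat{\mathbb K}$ if, for every $B$, there is a finite sum $r$ with
\[
 w(y-r)\geqslant B,\qquad v_{\rho_0Q^j}(y_j-r[j])\geqslant BQ^j\quad\text{for large }j.
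\]
Scaled limits are unique. They respect sums, products, and inverses of sequences with nonzero limit. A constant sequence in $\mathbb K(\X)$ has its Laurent expansion at $P_0$ as its scaled limit.

For $c\in L^\pf$, the sequence $c^{Q^j}$ has as scaled limit the expansion of $c$ in $Y$. Hence $y^{(Nj)}|_{x_0=\Xi}$ has scaled limit $y$ for every $y\in L^\pf(x_0,\ldots,x_s)$. The same holds for $y=\omega(x_0)$ and for the hyperderivatives of $\omega(x_i)$, $1\leqslant i\leqslant s$. Indeed, for each $l$, the function $\omega$ is a rational multiple of $\omega_0^{(Nl)}$. Once $\rho_1Q^l\geqslant\rho_0$, Lemma~\ref{lem:asymp}(ii) shows that omitting this factor causes a relative error of valuation at least $\delta_0Q^{j+l}$.

\emph{Conclusion.} Letting $j\to\infty$ in \eqref{eq:tail} shows that $\Theta_{\nu,\alpha}$ converges for $v_{\rho_0}$, for every irrational $\rho_0$. In the punctured disc, its terms have poles of bounded order, only at the points $\theta^{-Q^i}$ with $i\in\ZZ$. The maximum principle on annuli now gives (i).

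By \eqref{eq:A} and \eqref{eq:tail}, the constant sequence $\partial^\alpha Z_\nu$ has scaled limit $\Theta_{\nu,\alpha}$. A relation among the former, with coefficients in $\mathbb K\otimes A$, therefore holds among the latter in $\widehat{\mathbb K}$. The $\Theta_{\nu,\alpha}$ have coefficients in $k$. Applying a suitable $k$-linear form $\mathbb K\to k$ to all coefficients proves (ii).
\end{proof}

\subsection{Linearization}

\begin{notation}
Let $\mathcal M$ and $\mathcal M_0$ be the fields of germs of meromorphic functions on punctured neighbourhoods of $z=0$, over $\mathbb E$ and $\mathbb E_0$ respectively. Let $\mathcal O\subset\mathcal M_0$ be the field of convergent series in $\mathbb E_0((z))$. Write $\phi$ for the twist by $N$. It sends $Y$ to $Y^Q$, fixes $k$ and $z$, and satisfies $v_{Q\rho}(\phi y)=Qv_\rho(y)$. The $\Theta_{\nu,\alpha}$ lie in the fixed field $\mathcal M^\phi$.

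Fix an irrational $\rho_0>0$. Let $\mathfrak o_m$ be the group of $y\in\mathcal M$ with $v_\rho(y)\geqslant m\rho\log_Q\rho-O(\rho)$ along $\rho=\rho_0Q^j$. It is stable under $\phi$.
\end{notation}

By Lemma~\ref{lem:asymp}(i), the hyperderivatives $\partial^a\omega$ of $\omega=\omega(x)$ lie in $\mathfrak o_1$, and $\omega\notin\mathfrak o_2$. They are linearly independent over $\mathcal O$, since $\partial^a\omega$ has a pole of order $a+1$ at $\theta^{-Q^i}$ for all large $i$.

\begin{lemma}\label{lem:gap}
\leavevmode
\begin{enumerate}
\item The fields $\mathcal M_0$ and $\mathcal M^\phi$ are linearly disjoint over $k((z))$.
\item Let $\mathcal T$ be the compositum of $\mathcal O$ and $\mathcal M^\phi$. A $\mathcal T$-linear combination of the $\partial^a\omega$ that lies in $\mathfrak o_2$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} If $y\in\mathcal M_0$ is fixed, then $y=\phi^jy$ for all $j$, so all Hasse derivatives in $Y$ of positive order kill $y$. Thus $\mathcal M_0^\phi=k((z))$. Take a shortest $\mathcal M_0$-linear relation among elements of $\mathcal M^\phi$, with one coefficient equal to $1$. Comparison with its image under $\phi$ shows that its coefficients are fixed.

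\emph{(ii).} We first show that $v_\rho(y)=O(\rho)$ along $\rho=\rho_0Q^j$ for $y\in\mathcal T^\times$. We may take $y=\sum e_iy_i$, with $0\ne y_i\in\mathcal O$ and with the $e_i\in\mathcal M^\phi$ linearly independent over $k((z))$. On $\mathcal M^\phi$, the valuation $w:=Q^{-j}v_{\rho_0Q^j}$ is independent of large $j$ and has residue field $k$. As $k((z))$ is complete and discretely valued, we may choose the $e_i$ orthogonal. Then the $w(e_i)$ are distinct modulo $\ZZ\rho_0$. The numbers $Q^{-j}v_\rho(e_iy_i)$ tend to the distinct limits $w(e_i)+\rho_0\ord_zy_i$, which proves the claim. In particular, $\mathfrak o_2$ is a $\mathcal T$-vector space.

By (i), the $\partial^a\omega$ are linearly independent over $\mathcal T$. Suppose that $y=\sum_{a\leqslant B}r_a\partial^a\omega\in\mathfrak o_2$, with $r_a\in\mathcal T$, $r_B=1$, and $B$ minimal. Since $\phi\omega=F_N\omega$, the element $F_N^{-1}\phi y-y$ of $\mathfrak o_2$ is a combination of lower order. It is therefore zero, and $y/\omega\in\mathcal M^\phi$. As $y\ne0$, this gives $\omega\in\mathfrak o_2$, a contradiction.
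\end{proof}

\begin{proposition}\label{prop:theta}
The $\Theta_{\nu,\alpha}$ are algebraically independent over $k(\X)$.
\end{proposition}

\begin{proof}
Write $i$ for $(\nu,\alpha)$. Suppose that $\mathcal P$ is a relation of least total degree, with partial derivatives $\mathcal P_i$. These are not all zero. Otherwise, expand the coefficients of $\mathcal P$ in the $p$-basis $\theta(x_0),\ldots,\theta(x_s)$ of $k(\X)$, which remains $p$-independent in $\mathcal M$; taking $p$-th roots gives a relation of smaller degree. Hence the elements $e_i:=\mathcal P_i(\Theta)$ of $\mathcal M^\phi$ are not all zero.

Split $\Theta_i=\Theta_i^++\Theta_i^-$ into the sums over $d\geqslant0$ and $d<0$. Then
\[
 \Theta_i^-=\partial^\alpha(\Omega_\nu\Phi_\nu)\in\mathfrak o_1,\qquad\Theta_i^+\in\mathcal M_0\cap\mathfrak o_0,
\]
by Proposition~\ref{prop:back}(i) and the invariance of $\Theta_i$. Taylor's formula gives
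\begin{equation}\label{eq:taylor}
 \mathcal P(\Theta^+)+\sum_i\mathcal P_i(\Theta^+)\,\Theta_i^-\in\mathfrak o_2.
\end{equation}

Every $c\in\mathbb E$ has a unique expansion $c=\sum_aY^a[c]_a$, with $a\in\ZZ[1/p]\cap[0,1)$ and $[c]_a\in\mathbb E_0$. The maps $[\,\cdot\,]_a$ are $\mathbb E_0$-linear and lower $v$ by at most $v(Y)$. For $a\ne0$, apply $[\,\cdot\,]_a$ to the Laurent expansion of \eqref{eq:taylor} on each circle $v(z)=\rho_0Q^j$. The first term disappears. Since $\mathcal P_i(\Theta^+)-e_i\in\mathfrak o_1$, we obtain
\[
 \sum_ie_i\,\partial^\alpha\bigl(\Omega_\nu[\Phi_\nu]_a\bigr)\in\mathfrak o_2.
\]
Here $[\Phi_\nu]_a\in\mathcal O$ and $\Omega_\nu/\omega(x)\in\mathbb E_0$. So the sum is zero by Lemma~\ref{lem:gap}(ii). By Lemma~\ref{lem:gap}(i), we may apply a $k((z))$-linear form to the $e_i$. This gives $c_{\nu,\alpha}\in k((z))$, not all zero and independent of $a$, with
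\begin{equation}\label{eq:linear}
 \sum_{\nu,\alpha}c_{\nu,\alpha}\,\partial^\alpha\bigl(\Omega_\nu[\Phi_\nu]_a\bigr)=0\qquad(a\ne0).
\end{equation}

Expand \eqref{eq:linear} by the Leibniz rule. We get a linear relation among the functions $\partial^\alpha\Omega_{S,n}$. Its coefficients are series in $\mathcal O$ whose own coefficients are rational in $x_0,\ldots,x_{s-1}$. Any such relation is trivial. To see this, first separate the $\partial^{\alpha_s}\omega(x)$, and then the powers of $z$. What remains is a relation with rational coefficients among the products
\[
 \omega(x_0)^{-n}\prod_{l\in S\setminus\{s\}}\partial^{\alpha_l}\omega(x_l).
\]
These are separated, one variable at a time, by their orders at $\Xi^{(j)}$ for large $j$.

Choose $(S,n)$ and $\alpha$, with $\sum\alpha_l$ maximal, such that $c_{\nu,\alpha}\ne0$ for some $\nu=(S,n,h)$. The coefficient of $\partial^\alpha\Omega_{S,n}$ in \eqref{eq:linear} is $[\Psi]_a$, where $\Psi:=\sum_\nu c_{\nu,\alpha}\Phi_\nu$ and $\nu$ runs over the triples with this $(S,n)$. It vanishes for every $a\ne0$. By \eqref{eq:sep}, $\Psi\in\mathcal R_0((z))$. This contradicts Proposition~\ref{prop:back}(ii).
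\end{proof}

\subsection{Proof of the independence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Propositions~\ref{prop:lift} and~\ref{prop:theta}, the functions $\partial^\alpha Z^S(n;h)$ with $\max S=i$ and $h\in\mathcal B_{S,n}$, together with $\theta(x_i)$, are algebraically independent over $\mathbb K_{i-1}$. This field contains all the functions with $\max S<i$. By induction on $i$, the whole family is algebraically independent over $\mathcal F:=\Cinf(x_1,\ldots,x_s)$.

Extend $Z^S(n;\cdot)$ linearly over the $K$-rational functions of the $x_i$, $i\in S$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:twist}
 Z^S(n;h)^{(1)}=Z^S\Bigl(qn;\,h^q\prod_{i\in S}f(x_i)\Bigr).
\end{equation}
If $h$ has type $n-|S|+j$, the new argument has type $qn-|S|+qj$. So the twist of a noncritical value of weight $n$ is a nonzero $\mathcal F$-linear combination of noncritical values of weight $qn$.

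Suppose that $m$ members of the family are algebraically dependent over a twist-stable field $\mathcal F'$ of transcendence degree $r$ over $\mathcal F$. Choose $B$ with $q^B$ larger than all their weights. Their twists by $0,B,\ldots,rB$ form $r+1$ families. Each is independent over $\mathcal F$ and dependent over $\mathcal F'$. By \eqref{eq:twist}, these families involve disjoint sets of weights, so their union is independent over $\mathcal F$. Hence $(r+1)m\leqslant r+(r+1)(m-1)$, which is false.

The family is therefore independent over $\mathcal D$. Passing from $Z$ to $\LL$ is an invertible triangular change with coefficients in $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The critical case is Theorem~\ref{thm:A}(ii). Otherwise, \eqref{eq:twist} expresses the $j$-th twist of the normalized value as a nonzero $\mathcal F$-linear combination of the $Z^S(q^jn;h)$ with $h\in\mathcal B_{S,q^jn}$. Theorem~\ref{thm:B} and the Leibniz rule give the assertion.
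\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For the Carlitz module, $V=0$, $f=x-\theta$, and
\[
 \beta_0=\frac{x-\theta}{(x-x_0)(x_0-\theta)},\qquad\beta_{-1}=(x_0-\theta)^{-1/q}.
\]
Take $\cf=A$ and $s=1$, and put $\ell_d:=\prod_{i=1}^d(\theta-\theta^{q^i})$. For $n=1$, only $j=q-1$ and $\mathbf a=(-1,\ldots,-1)$ contribute in Definition~\ref{def:kernel}, so the kernel is $1/(x_0-\theta)$. For $n=2$ and $q>2$, only $j=1$ and $\mathbf a=(0,0)$ contribute, so the kernel is $\beta_0/(x_0-\theta)$. Theorem~\ref{thm:A} gives
\[
 \sum_{a\text{ monic}}\frac{a(x)}a=\sum_{d\geqslant0}\frac{\prod_{i=0}^{d-1}(x-\theta^{q^i})}{\ell_d},\qquad
 \sum_{a\text{ monic}}\frac{a(x)}{a^2}=\sum_{d\geqslant0}\frac{\prod_{i=1}^{d}(x-\theta^{q^i})}{\ell_d^2}.
\]
The first series is critical. There $b_1=\beta_0$ and $\overline{\Omega b_1}=1/(x-x_0)$, so its sum is $\pC/((x-\theta)\omega)$. This is Pellarin's identity, with our sign for $\pC$. The second series satisfies no algebraic differential--difference equation over $\mathcal D$.
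\end{example}

\begin{example}
Let $A=\Fq[\theta]$, and let $\chi$ be a Dirichlet character modulo $\cf$ with $\chi(\epsilon)=\epsilon^i$ on $\Fq^\times$. The series
\[
 \sum_{a\text{ monic}}\chi(a)\prod_{l\in S}a(x_l)\,a^{-n}
\]
is the value of the $\Cinf$-linear extension of $\LL^S(n;\cdot)$ at a $\chi$-eigenvector in $E_i\otimes_K\Cinf$. By Theorem~\ref{thm:B}, as $\chi$, $S$, and $n$ vary subject to $n\not\equiv|S|+i\pmod{q-1}$, these series and all their partial hyperderivatives are algebraically independent over $\mathcal D$.
\end{example}

\end{document}
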